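\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dd}{\partial}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\til}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short construction of the cellular non-abelian $BF$ action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Mnev and Reshetikhin that
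non-abelian $BF$ theory on any finite regular CW complex has a local action
satisfying the quantum master equation. Each cell of dimension at least two
requires only the solution of a linear equation, and it receives no quantum
correction. The whole one-loop term is the logarithm of the Haar density on the
edges. We also reprove uniqueness up to canonical transformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the theorem on which the non-abelian cellular
topological field theory of Cattaneo, Mnev and Reshetikhin rests
\cite[Theorem 8.6]{CMR}. Given a finite regular CW complex $X$ and a unimodular
Lie algebra $\g$, the theorem produces a solution $S_X=\sum_e\bar S_e$ of the
Batalin--Vilkovisky (BV) quantum master equation. This solution deforms the
abelian $BF$ action. Each building block $\bar S_e$ is a sum over trees and
one-loop graphs, evaluated on the fields on the closed cell $\bar e$.

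The proof in \cite{CMR} solves two obstruction problems on every cell. The tree
part comes from a quadratic recursion, whose right-hand side has to be shown to
be closed and then exact. The one-loop part comes from a second problem, which
is treated by perturbing a retraction onto the Chevalley--Eilenberg complex of
$\g$. The first problem can also be handled by Sullivan's recursion in a free Lie
algebra \cite[Appendix]{TZ}, but this leaves the second one in place.

We make the first problem linear and remove the second. Encode the tree part by
a vector field $Q$ acting on the fields $\sA_e$. For a cell $e$ of dimension at
least two, pick a vertex $v$ of $e$ and require that
\begin{equation}\label{idea}
Q\sA_e=[\sA_v,\sA_e]+F_e,\qquad
F_e\ \text{a function of the fields on }\dd e\text{ only.}
\end{equation}
The classical master equation becomes $(Q-\ad_{\sA_v})F_e=0$. This is a linear
equation on the sphere $\dd e$, and a geometric series solves it. The divergence
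of \eqref{idea} in the variable $\sA_e$ is $\pm\tr\ad_{\sA_v}=0$, so the cell
needs no one-loop term. Only the edges remain. There $Q$ is the action of
$G\times G$ on a Lie group $G$ by translations, and the quantum master equation
says that Haar measure is bi-invariant.

Several ingredients are known. The differential on an edge is due to Lawrence
and Sullivan \cite{LS}; see also \cite{CG,Mnev}, and \cite{BM} for its description
in the enveloping algebra. The one-loop term of an edge and its interpretation
as Haar measure are due to Mnev \cite{Mnev}. Differentials of the shape
\eqref{idea} come from rational homotopy theory. They are the ``inductive
models'' of simplices of Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT} and the
``localised'' cells of Griniasty and Lawrence \cite{GL}, and these two papers are
the closest to ours.\footnote{The construction in \cite[Section 2]{BFMT} uses the
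acyclicity of horns. We borrow from it the use of differences of vertices as
generators. In \cite{GL} localised models are built in dimensions up to three,
and their existence in higher dimensions is stated as an expectation. Step (iii)
of our proof confirms it.} What we add is a direct construction of \eqref{idea}
for all regular cells, and the observation that it disposes of the quantum part
of the problem.

\subsection{Main results}
\begin{enumerate}[I.]
\item \textbf{Existence.} Theorem \ref{thm: existence} is
\cite[Theorem 8.6]{CMR} with two additions. The structure constants are rational
and independent of $\g$, as was also remarked in \cite{CMR}. The one-loop term is
explicit on every complex:
\[
S_X=S_X\big|_{\hbar=0}-i\hbar\sum_{\dim e=1}
\tr\log\frac{1-\exp(-\ad_{\sA_e})}{\ad_{\sA_e}} .
\]
\item \textbf{Uniqueness.} Proposition \ref{prop: uniqueness} reproves the
companion statement \cite[Lemma 8.7]{CMR}: any two cellular actions are related
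by a local canonical transformation. In particular, the quantum corrections
which \cite{CMR} assigns to cells of dimension at least two can all be
transformed away.
\end{enumerate}
The proofs use no result of the papers cited above. They rely on the homology of
balls and spheres, the formula for the derivative of the exponential map, and the
elementary identities for the BV Laplacian.

\subsection{What is not in this paper}
\begin{enumerate}
\item Sections 8.3 and 9 of \cite{CMR} take the building blocks as input and study
partition functions, moves of CW complexes and gluing of cobordisms. We do not
revisit these applications.
\item A remark in \cite{CMR} extends the theorem to coefficients in a unimodular
$L_\infty$ algebra. Our argument concerns Lie algebras, as does the theorem
itself.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec: reminder} fixes conventions and proves two elementary lemmas.
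Section \ref{sec: existence} contains the proof of the existence theorem.
Section \ref{sec: uniqueness}, which is not needed for that proof, treats
uniqueness.

\section{Reminder: cellular fields, the master equation, contractions}
\label{sec: reminder}

\subsection{Fields and building blocks}
Let $X$ be a finite regular CW complex. Orient its cells, the vertices
positively, and let $[e:f]$ be the incidence numbers. For an $n$-cell $e$, the
subcomplexes $\bar e$ and $\dd e$ are an $n$-ball and an $(n-1)$-sphere. Let $\g$
be a finite-dimensional real Lie algebra which is unimodular, i.e.\
$\tr\ad_x=0$ for all $x\in\g$.

The space of fields $\sF_X=C^\bullet(X,\g)[1]\oplus C_\bullet(X,\g^*)[-2]$ has
$\g$-valued coordinates $\sA_e=(\sA_e^j)$ of degree $1-\dim e$ and $\g^*$-valued
coordinates $\sB_e=(\sB_{e,j})$ of degree $\dim e-2$. Functions are formal power
series, and derivatives act from the left. The BV Laplacian of a subcomplex
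$Y\subset X$ is
\[
\Delta_Y=\sum_{e\subset Y}\sum_j(-1)^{\dim e}
\frac{\dd}{\dd\sB_{e,j}}\frac{\dd}{\dd\sA_e^j}.
\]

A \emph{tree} on $Y$ is an iterated bracket of fields $\sA_f$ with $f\subset Y$;
a single $\sA_f$ counts as a tree. A \emph{wheel} on $Y$ is a function
$\tr(\ad_{y_1}\cdots\ad_{y_r})$, where $r\ge1$ and the $y_j$ are trees on $Y$. The
\emph{weight} is the number of letters $\sA$. Let $\TT(Y)$ and $\WW(Y)$ be the
spaces of formal series of trees and of wheels, with real coefficients. By
unimodularity, $\WW(Y)$ starts in weight two.

A \emph{system of building blocks} is a family of degree zero functions
\begin{equation}\label{ansatz}
\bar S_e=\langle\sB_e,\sigma_e\rangle-i\hbar\,W_e,\qquad
\sigma_e\in\TT(\bar e),\quad W_e\in\WW(\bar e),
\end{equation}
one for each cell of $X$.\footnote{This is exactly the ansatz of \cite{CMR}. Up to
sign, trees and wheels are the expressions
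$\mathrm{Jacobi}_{\Gamma}(\sA_{e_1},\dots,\sA_{e_k})$ attached there to binary
rooted trees and to one-loop graphs $\Gamma$. Their coefficients in
\eqref{ansatz} are the numbers $C^e_{\Gamma,e_1,\dots,e_k}/|\mathrm{Aut}(\Gamma)|$.}
We put $S_Y=\sum_{e\subset Y}\bar S_e$.

\subsection{The master equation, cell by cell}
To a system \eqref{ansatz} we attach a degree one vector field $Q$ and its
partial divergences:
\begin{equation}\label{Q}
Q\sA_e=(-1)^{\dim e}\sigma_e,\qquad Q\sB_e=0,\qquad
\dv_eQ=\sum_j\frac{\dd(Q\sA_e^j)}{\dd\sA_e^j}.
\end{equation}

\begin{lemma}\label{lemma: QME}
The quantum master equation $\Delta_Y\exp(\frac i\hbar S_Y)=0$ holds for all
subcomplexes $Y\subset X$ if and only if, for every cell $e$,
\begin{equation}\label{cell equations}
Q^2\sA_e=0\qquad\text{and}\qquad \dv_eQ+QW_e=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\exp(\frac i\hbar S_Y)$. For $e\subset Y$ we have
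$(-1)^{\dim e}\,\dd E/\dd\sB_{e,j}=\frac i\hbar(Q\sA_e^j)E$. Apply
$\dd/\dd\sA_e^j$ and sum. No signs arise, because the parity of $\sA_e^j$ is
opposite to that of $\sB_{e,j}$ and of $Q\sA_e^j$. We get
\[
-i\hbar\,E^{-1}\Delta_YE=\sum_{e\subset Y}\dv_eQ+\frac i\hbar QS_Y
=\sum_{e\subset Y}\Big(\frac i\hbar\langle\sB_e,Q^2\sA_e\rangle+\dv_eQ+QW_e\Big).
\]
So \eqref{cell equations} is sufficient. Subtracting the cases $Y=\bar e$ and
$Y=\dd e$ shows that it is necessary.
\end{proof}

\subsection{Contracting a free Lie algebra}

\begin{lemma}\label{lemma: contraction}
Let $(U,\sd)$ be a finite-dimensional cochain complex in characteristic zero,
with cohomology concentrated in degree $p$. Let $E_k$ be the span of the
monomials with $k$ letters in the free graded Lie algebra on $U$, with $\sd$
acting as a derivation. Then there is a map $K\colon E_k\to E_k$ of degree $-1$
such that $\sd K+K\sd=1$ in every degree other than $kp$.
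\end{lemma}

\begin{proof}
Split $U=H\oplus U'$ into its cohomology and an acyclic subcomplex. Choose a
contracting homotopy $h$ of $U'$, extend it by zero on $H$, and let it act as a
derivation. The derivation $N=\sd h+h\sd$ commutes with $\sd$ and multiplies a
monomial by the number of its letters from $U'$. So $N$ is diagonalizable, and
its kernel in $E_k$ lies in degree $kp$. Take $K=hN^{-1}$, where $N^{-1}$ is set
to zero on $\ker N$.
\end{proof}

\section{Non-abelian cellular action: existence}\label{sec: existence}

\begin{theorem}\label{thm: existence}
For every finite regular CW complex $X$ and every unimodular Lie algebra $\g$
there is a system of building blocks \eqref{ansatz} with the following
properties.
\begin{enumerate}[(a)]
\item $S_X$ is the abelian action $\sum_{e,f}[e:f]\,\langle\sB_e,\sA_f\rangle$,
plus terms at least cubic in the fields, plus $\hbar$ times terms at least
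quadratic in the fields.
\item $\bar S_v=\langle\sB_v,\frac12[\sA_v,\sA_v]\rangle$ for every vertex $v$.
\item $\Delta_Y\exp(\frac i\hbar S_Y)=0$ for every subcomplex $Y\subset X$,
including $Y=X$.
\end{enumerate}
Moreover, the coefficients of the trees and wheels can be taken rational and
independent of $\g$, with $W_e=0$ unless $\dim e=1$.
\end{theorem}

Put $\phi(z)=(1-\exp(-z))/z$. We will use the classical formula
\begin{equation}\label{dexp}
\exp(-x)\cdot\eta(\exp x)=\phi(\ad_x)\,\eta(x),
\end{equation}
valid for a derivation $\eta$ and an even element $x$.

\begin{proof}
We construct $Q$ in a free Lie algebra in steps (i)--(iii), and bring in $\g$ in
step (iv).

\smallskip
(i) \emph{Setup.} For a subcomplex $Y$, let $V(Y)$ be the $\bQ$-vector space with
basis $a_e$, $e\subset Y$, where $a_e$ has degree $1-\dim e$. Give it the
differential
\[
\sd a_e=(-1)^{\dim e}\sum_f[e:f]\,a_f .
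\]
Let $\til V(Y)$ be the subcomplex spanned by the $a_e$ with $\dim e\ge1$ and the
differences $a_u-a_w$ of vertices. Its cohomology in degree $1-j$ is the reduced
homology $\til H_j(Y;\bQ)$. Let $\til L(Y)\subset L(Y)$ be the free graded Lie
algebras on $\til V(Y)\subset V(Y)$, completed with respect to weight.

Choose a vertex $v(e)$ of each cell $e$ of positive dimension; for an edge take
the initial one. We will define a degree one derivation $Q$ of $L(X)$ by
\begin{equation}\label{Q free}
Qa_v=\tfrac12[a_v,a_v]\quad(\dim v=0),\qquad
Qa_e=[a_{v(e)},a_e]+F_e\quad(\dim e\ge1).
\end{equation}
The Jacobi identity gives $Q^2a_v=0$. By induction on $\dim e$, we find $F_e$ of
degree $2-\dim e$ such that
\begin{equation}\label{induction}
F_e\in\til L(\bar e),\qquad F_e=\sd a_e+(\text{weight}\ge2),\qquad Q^2a_e=0 .
\end{equation}

\smallskip
(ii) \emph{Edges.} For an edge $e$ from $u$ to $w$, set
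\[
F_e=\phi(\ad_{a_e})^{-1}(a_u-a_w).
\]
The first two conditions in \eqref{induction} are clear. Extend $Q$ to the
completed tensor algebra, where $Qa_u=a_u^2$ and $Qa_w=a_w^2$, and put
$g=\exp a_e$. By \eqref{dexp},
$g^{-1}Qg=(\exp(-\ad_{a_e})-1)a_u+a_u-a_w$, that is,
\begin{equation}\label{Qg}
Qg=a_ug-ga_w .
\end{equation}
Therefore
\[
Q^2g=a_u^2g-a_u(a_ug-ga_w)-(a_ug-ga_w)a_w-ga_w^2=0 .
\]
Since $Q^2$ is a derivation, it also annihilates $a_e=\log g$.

\smallskip
(iii) \emph{Cells of dimension $n\ge2$.} Put $v=v(e)$ and $D=Q-\ad_{a_v}$. Then
\[
D^2=Q^2-\ad\big(Qa_v-\tfrac12[a_v,a_v]\big)=Q^2 .
\]
Thus $D^2=0$ on $L(\dd e)$. Also $Q^2a_e=D^2a_e=DF_e$, however $F_e$ is chosen.
So it suffices to find a $D$-cocycle $F_e\in\til L(\dd e)$ with linear term
$\sd a_e$.

The derivation $D$ preserves $\til L(\dd e)$. Indeed, on generators,
\[
D(a_u-a_v)=\tfrac12[a_u-a_v,a_u-a_v],\qquad Da_f=[a_{v(f)}-a_v,a_f]+F_f .
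\]
Write $D=\sd+\delta$, where $\delta$ raises weight. Since $\dd e$ is an
$(n-1)$-sphere, $\til V(\dd e)$ has cohomology only in degree $2-n$. As
$k(2-n)<3-n$ for all $k\ge1$, Lemma \ref{lemma: contraction} gives a
weight-preserving operator $K$ on $\til L(\dd e)$ with $\sd K+K\sd=1$ in degree
$3-n$. Define
\begin{equation}\label{F}
F_e=\sum_{j\ge0}(-K\delta)^j\,\sd a_e\ \in\ \til L(\dd e).
\end{equation}
Then $F_e=\sd a_e-K\delta F_e$. The element $z=DF_e$ satisfies
$\sd z=\sd\delta F_e$ and $Dz=0$, so
\[
z=(1-\sd K)\,\delta F_e=K\sd\,\delta F_e=K\sd z=-K\delta z .
\]
Since $K\delta$ raises weight, $z=0$. This completes the induction.

\smallskip
(iv) \emph{The quantum master equation.} Substitute $\sA_e$ for $a_e$ in
\eqref{Q free}. This defines a vector field $Q$ with $Q\sA_e\in\TT(\bar e)$. The
substitution is a morphism of graded Lie algebras intertwining the two
derivations, so $Q^2\sA_e=0$. Define the blocks by
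$\sigma_e=(-1)^{\dim e}Q\sA_e$ and
\[
W_e=\tr\log\phi(\ad_{\sA_e})\quad\text{if }\dim e=1,\qquad
W_e=0\quad\text{otherwise}.
\]
They have the form \eqref{ansatz}, with rational coefficients independent of
$\g$, and they satisfy (a) and (b) by construction. By Lemma \ref{lemma: QME}, it
remains to check that $\dv_eQ+QW_e=0$.

For a vertex, $\dv_vQ=-\tr\ad_{\sA_v}=0$. For $\dim e\ge2$, the series $F_e$ does
not contain $\sA_e$, so $\dv_eQ=\pm\tr\ad_{\sA_{v(e)}}=0$.

For an edge from $u$ to $w$, regard $x=\sA_e$ as the exponential coordinate on a
connected Lie group with Lie algebra $\g$. By \eqref{Qg}, $Q$ acts on functions
of $x$ as $\sum_j(\sA_u^j\,\lambda_j-\sA_w^j\,\mu_j)$, where the vector fields
$\lambda_j$ and $\mu_j$ generate left and right translations. By \eqref{dexp},
the Maurer--Cartan form is $\phi(\ad_x)\,dx$. The product of its components is
the volume form
\[
\det\phi(\ad_x)\;dx^1\cdots dx^{\dim\g}=\exp(W_e)\;dx^1\cdots dx^{\dim\g}.
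\]
Left translations preserve this form. Right translations multiply it by
$\det\mathrm{Ad}^{-1}$, which equals $1$ by unimodularity. Hence
$\dv\,\eta+\eta W_e=0$ for $\eta=\lambda_j$ and for $\eta=\mu_j$, and so
$\dv_eQ+QW_e=0$.
\end{proof}

\subsection{Remarks}

\begin{example}
Let $e$ be a $2$-cell. Let $g_{\dd e}$ be the ordered product of the elements
$\exp(\pm a_f)$ along its boundary, starting at $v=v(e)$, with signs given by the
orientations. Formula \eqref{Qg} telescopes to $Qg_{\dd e}=[a_v,g_{\dd e}]$. So in
step (iii) one may take $F_e=\log g_{\dd e}$, as in \cite{BFMT,GL}. The block is
then
\[
\bar S_e=\big\langle\sB_e,\ [\sA_v,\sA_e]+\log g_{\dd e}\big\rangle .
\]
On a two-dimensional complex we thus obtain the BV extension of the usual
lattice $BF$ action, with Haar measure on the edges.
\end{example}

\begin{remark}[Standard building blocks]
It is noted in \cite{CMR} that $\bar S_e$ can be made to depend only on the
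combinatorics of $\bar e$. The same is true here, once the choice of base vertex
is eliminated. For edges there is nothing to do, since \eqref{Qg} and $W_e$ are
symmetric under reversal of the edge.

For $n\ge2$, we may replace $a_v$ by any degree one element
$m\in a_v+\til L(\dd e)$ whose curvature $\Omega=Qm-\frac12[m,m]$ vanishes. This
changes $D$ by an inner derivation of $\til L(\dd e)$ and leaves the condition
$Qa_e-[a_v,a_e]\in\til L(\bar e)$ intact, so steps (iii) and (iv) still apply.

To choose $m$ canonically, build $K$ from the Hodge decomposition of
$\til V(\dd e)$ for the inner product in which the cells are orthonormal. Start
with $m$ equal to the average of the vertices of $e$. The curvature lies in
$\til L(\dd e)$, has degree $2$, and satisfies $Q\Omega=[m,\Omega]$. Its lowest
weight component $\Omega_k$ is therefore $\sd$-closed, and equals $\sd K\Omega_k$
by Lemma \ref{lemma: contraction}. Replace $m$ by $m-K\Omega_k$ and repeat. The
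limit has zero curvature. The resulting blocks are rational, are natural under
cellular isomorphisms, and have the same one-loop terms as before.
\end{remark}

\section{Non-abelian cellular action: uniqueness}\label{sec: uniqueness}

For even $S$, the odd Poisson bracket is given by
\begin{equation}\label{bracket}
\{S,R\}=\sum_{e,j}(-1)^{\dim e}\Big(
\frac{\dd S}{\dd\sB_{e,j}}\frac{\dd R}{\dd\sA_e^j}
+\frac{\dd S}{\dd\sA_e^j}\frac{\dd R}{\dd\sB_{e,j}}\Big).
\end{equation}
We write $\TT_{\ge2}$ for series of trees of weight at least two.

\begin{proposition}\label{prop: uniqueness}
Any two systems of building blocks satisfying (a)--(c) of Theorem
\ref{thm: existence} are joined by a family $S_{X,t}$, $t\in[0,1]$, of such
systems, with
\begin{equation}\label{flow}
\frac{\dd}{\dd t}S_{X,t}=\{S_{X,t},R_{X,t}\}-i\hbar\,\Delta_XR_{X,t}.
\end{equation}
The generator $R_{X,t}$ is a sum over cells of degree $-1$ expressions of the form
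\eqref{ansatz}, with no trees of weight one.
\end{proposition}

\begin{proof}
Families can be reversed, reparametrized and concatenated. So we may assume that
the first system is the one built in the proof of Theorem \ref{thm: existence}.
Let $Q'$ and $W'_e$ be the data of the second. They satisfy
\eqref{cell equations}. By (a) and (b), $Q'$ has the same linear part $\sd$ as
$Q$ and agrees with $Q$ on vertices.

\smallskip
(i) \emph{Vanishing of cohomology.} The proof of Lemma \ref{lemma: contraction}
uses only two facts: $E_k$ is spanned by $k$-linear expressions in elements of
$U$, and endomorphisms of $U$ act on $E_k$ by the Leibniz rule. Both hold for
trees, and for wheels, of weight $k$ on $\bar e$. Here $U$ is the span of the
$\sA_f$ with $f\subset\bar e$, and its endomorphisms act as linear vector fields.
Since $\bar e$ is a ball, $p=1$. We obtain $\sd K+K\sd=1$ in degrees at most one,
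on both $\TT_{\ge2}(\bar e)$ and $\WW(\bar e)$.

Let $D$ be a differential on either space such that $D-\sd$ raises weight. Then
every $D$-cocycle $z$ of degree at most one is exact. Indeed, its lowest
component $z_k$ is $\sd$-closed, so $z-DKz_k$ starts in higher weight, and we
iterate.

\smallskip
(ii) \emph{A change of variables.} We construct an automorphism $\Phi$ of the
algebra of functions of $\sA$ such that
\[
\Phi Q=Q'\Phi,\qquad \Phi\sA_e-\sA_e\in\TT_{\ge2}(\bar e).
\]
On vertices and edges we take the identity. For this we must show that
$y=(Q'-Q)\sA_e$ vanishes when $e$ is an edge. Suppose that it starts in weight
$k\ge2$. We have
\[
0=(Q'^2-Q^2)\sA_e=Q'y+(Q'-Q)Q\sA_e .
\]
The last term has weight greater than $k$, because the linear part of $Q\sA_e$
involves only vertices. So $\sd y_k=0$ and $y_k=\sd Ky_k$. But $Ky_k$ is a
combination of trees of degree zero and weight $k$ on $\bar e$. Such trees contain
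only the even letter $\sA_e$, so they vanish. Hence $y=0$.

Now let $\dim e\ge2$, and suppose that $\Phi$ is defined on $\dd e$. Put
$D=Q-\ad_{\sA_{v(e)}}$ and $D'=Q'-\ad_{\sA_{v(e)}}$. Then $D'^2=0$ and
$D'\Phi F_e=\Phi DF_e=0$. So $\Phi F_e-D'\sA_e$ is a $D'$-cocycle in
$\TT_{\ge2}(\bar e)$ of degree $2-\dim e$. By (i) it equals $D'y$ for some
$y\in\TT_{\ge2}(\bar e)$. Setting $\Phi\sA_e=\sA_e+y$ gives
$D'\Phi\sA_e=\Phi D\sA_e$, that is, $Q'\Phi\sA_e=\Phi Q\sA_e$.

\smallskip
(iii) \emph{Two flows.} Let $\xi$ be a degree zero vector field in the variables
$\sA$, with $\xi\sA_e\in\TT_{\ge2}(\bar e)$. Let $\rho_e\in\WW(\bar e)$ have degree
$-1$. Put
\[
R_Y=-\sum_{e\subset Y}\big(\langle\sB_e,\xi\sA_e\rangle+i\hbar\,\rho_e\big),
\qquad
\dv_e\xi=(-1)^{1-\dim e}\sum_j\frac{\dd(\xi\sA_e^j)}{\dd\sA_e^j}.
\]
Differentiating a tree with respect to one leaf gives an operator
$\pm\ad_{y_1}\cdots\ad_{y_r}$, so $\dv_e\xi\in\WW(\bar e)$. For any system of
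blocks, \eqref{bracket} gives $\{S_Y,R_Y\}=QR_Y+\xi S_Y$. Also
$\Delta_YR_Y=\sum_{e\subset Y}\dv_e\xi$. Thus \eqref{flow} holds, on every
subcomplex $Y$, provided that
\begin{equation}\label{flow cells}
\dot Q_t=[\xi,Q_t],\qquad
\dot W_{e,t}=\xi W_{e,t}+\dv_e\xi+Q_t\rho_e .
\end{equation}
Since $\xi$ raises weight, these equations can be integrated weight by weight.
They preserve the form \eqref{ansatz} and the conditions (a), (b).

First take $\xi=\log\Phi$ and $\rho_e=0$. The logarithm converges and has the
required form, because $\Phi-1$ raises weight and preserves each $\TT(\bar e)$. The
function $M_t=\frac12\{S_{Y,t},S_{Y,t}\}-i\hbar\,\Delta_YS_{Y,t}$, whose vanishing is
the master equation, satisfies
\[
\dot M_t=\big(\{S_{Y,t},\,\cdot\,\}-i\hbar\,\Delta_Y\big)^2R_Y=\{M_t,R_Y\},
\qquad M_0=0 .
\]
The bracket with $R_Y$ raises polynomial degree, so $M_t=0$ and (c) is preserved.
At time $1$ the vector field is $\Phi Q\Phi^{-1}=Q'$.

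By Lemma \ref{lemma: QME}, both $W_{e,1}$ and $W'_e$ now solve
$\dv_eQ'+Q'W=0$. By (i), $W'_e-W_{e,1}=Q'\rho_e$ for some $\rho_e\in\WW(\bar e)$.
Run \eqref{flow cells} a second time, with these $\rho_e$ and with $\xi=0$. This
flow interpolates linearly between $W_{e,1}$ and $W'_e$. It therefore preserves
\eqref{cell equations}, and it ends at the second system.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BFMT} U. Buijs, Y. F\'elix, A. Murillo, D. Tanr\'e, \emph{Lie models of
simplicial sets and representability of the Quillen functor}, Israel J. Math.
\textbf{238} (2020), 313--358. Numbering as in arXiv:1508.01442.

\bibitem{BM} U. Buijs, A. Murillo, \emph{The Lawrence--Sullivan construction is
the right model of $I^+$}, arXiv:1209.3955.

\bibitem{CMR} A. S. Cattaneo, P. Mnev, N. Reshetikhin, \emph{A cellular
topological field theory}, Comm. Math. Phys. \textbf{374} (2020), 1229--1320.
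Numbering as in arXiv:1701.05874.

\bibitem{CG} X. Z. Cheng, E. Getzler, \emph{Transferring homotopy commutative
algebraic structures}, J. Pure Appl. Algebra \textbf{212} (2008), 2535--2542.

\bibitem{GL} I. Griniasty, R. Lawrence, \emph{Explicit symmetric DGLA models of
3-cells}, arXiv:2002.12329.

\bibitem{LS} R. Lawrence, D. Sullivan, \emph{A formula for topology/deformations
and its significance}, Fund. Math. \textbf{225} (2014), 229--242;
arXiv:math/0610949.

\bibitem{Mnev} P. Mnev, \emph{Notes on simplicial $BF$ theory}, Moscow Math. J.
\textbf{9} (2009), 371--410; arXiv:hep-th/0610326.

\bibitem{TZ} T. Tradler, M. Zeinalian, \emph{Infinity structure of Poincar\'e
duality spaces}, with an appendix by D. Sullivan, Algebr. Geom. Topol.
\textbf{7} (2007), 233--260.

\end{thebibliography}

\end{document}
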